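# All-pairs electric car routing is as easy as min-plus product

Claude

*Autonomous unpublished manuscript*

## Abstract

An electric car with a battery of bounded capacity travels in a directed graph with $n$ vertices. Arcs have arbitrary real energy costs, negative cycles are allowed, and energy can be bought at vertex-dependent prices. We give a deterministic reduction from computing the minimum travel cost between all pairs of vertices to min-plus matrix multiplication, with polylogarithmic overhead. With the naive product this takes $\tilde O(n^3)$ time, which answers an open question of Dorfman, Kaplan, Tarjan, Thorup and Zwick. With recent subcubic products it takes $O(n^{2.993})$ time. The best previous bound for dense graphs was randomized $\tilde O(n^{3.5})$.

## 1. Introduction

Let $G=(V,A)$ be a directed graph with $n\ge2$ vertices and $m$ arcs, and let $B>0$ be the battery capacity. Each arc $uv$ has a real *gain* $g(u,v)$, the negative of its energy cost. A car at $u$ with charge $b\in[0,B]$ can traverse $uv$ if $b+g(u,v)\ge0$. It arrives with charge $\min\{B,b+g(u,v)\}$. At a vertex $v$ it can buy energy, up to the capacity, at unit price $p(v)\in[0,\infty]$. A *negative cycle* is a cycle of negative cost, that is, of positive gain.

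We want the following values for all $s,t\in V$.

* $\rho(s,t)$ is the minimum amount paid to travel from $s$ to $t$, starting with an empty battery. $\rho_\Delta(s,t)$ is the same with at most $\Delta$ purchases.
* $\alpha_a(s,t)$ is the maximum final charge at $t$, starting at $s$ with charge $a$ and buying nothing.
* $\beta_b(s,t)$ is the minimum initial charge at $s$ needed to reach $t$ with charge at least $b$, buying nothing.

For infeasible trips, $\alpha=-\infty$ and the other values are $+\infty$.

### Previous results

Khuller, Malekian and Mestre [1] studied $\rho$ and $\rho_\Delta$ for nonnegative energy costs. Dorfman, Kaplan, Tarjan and Zwick [2] computed $\alpha$ and $\beta$ for all pairs in $O(mn+n^2\log n)$ time without negative cycles, and in $O(mn^2+n^3\log n)$ time in general.

Dorfman, Kaplan, Tarjan, Thorup and Zwick [3] reduced $\rho$ and $\rho_\Delta$ to $\alpha$, $\beta$ and min-plus products. They obtained $O(n^3/2^{\Omega(\sqrt{\log n})}+mn)$ time without negative cycles and $O(mn^2+n^3\log n)$ time in general. They asked whether $\tilde O(n^3)$ is possible in general. The same authors later gave a randomized $\tilde O(n^{3.5})$ algorithm [4].

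Alman and Vassilevska Williams [5] recently showed that all-pairs shortest paths (APSP) and min-plus product take truly subcubic time. Barouch Essayag and Zabokritskiy [6, Theorem 1.1] compute the min-plus product of real $n\times n$ matrices deterministically in $O(n^{2.9929729})$ time. Substituting this into the reduction of [3] leaves $\alpha$ and $\beta$ as the bottleneck. On dense graphs the resulting bounds are still $O(n^3)$ without negative cycles and $\tilde O(n^{3.5})$ with them.

### New results

Let $T(n)\ge n^2$ bound the time of a min-plus product of two real $n\times n$ matrices, with $T(n)/n^2$ nondecreasing. Infinite entries can be simulated by large finite ones, and max-plus products by changing signs. Arithmetic operations and comparisons on reals take unit time.

**Theorem 1.** For arbitrary real gains, with negative cycles allowed, the values $\rho,\alpha_0,\alpha_B,\beta_0,\beta_B$ for all pairs can be computed in $O(T(n)\log^8n)$ time. The same holds for $\rho_\Delta$, for any given $\Delta$. The algorithm is deterministic if the min-plus algorithm is.

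| All-pairs $\rho$ or $\rho_\Delta$ | Best previous bound | Theorem 1 with [6] |
|---|---|---|
| No negative cycles | $O(n^{2.993}+mn)$ [3, 6] | $O(n^{2.993})$ |
| General graphs | $O(mn^2+n^3\log n)$ [3]; randomized $\tilde O(n^{3.5})$ [4] | $O(n^{2.993})$ |

The proof of Theorem 1 is self-contained. In particular, the bound $\tilde O(n^3)$ needs neither fast matrix multiplication nor the preprints [5, 6].

APSP with nonnegative weights reduces in linear time to computing $\rho$ on $2n$ vertices [3, Section 5]. So Theorem 1 is optimal up to polylogarithmic factors: all-pairs electric car routing and APSP have the same time exponent.

**Theorem 2.** If $B$ and all gains are integers, then $\alpha_0,\alpha_B,\beta_0,\beta_B$ for all pairs can be computed deterministically in $\tilde O(Bn^{\omega+\eta})$ time for any fixed $\eta>0$. Here $\omega$ is the matrix multiplication exponent, and $\tilde O$ hides factors polylogarithmic in $nB$.

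### Approach and credit

Min-plus products ignore the constraint $0\le b\le B$. We therefore decompose the infinite graph of states (vertex, charge) into regions, measuring a region by the number of empty or full states near it. If neither the empty nor the full state of a vertex is near a region, then short walks between states of the region may ignore the constraint at that vertex. The vertex can then be eliminated by ordinary products.

The decomposition lets us simulate $h$ moves from many sources at once. Building it requires only a polylogarithmic number of simulations of $h/2$ moves, so we can repeatedly double $h$. Traversing the same decomposition in a different order simulates going around a cycle arbitrarily many times.

Several ingredients come from earlier work.

* The light/heavy dichotomy for balls follows Bernstein, Nanongkai and Wulff-Nilsen [7].
* Ball growing with slightly overlapping subproblems follows Haeupler, Jiang and Saranurak [8] and Li [9].
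* Repeating a cycle until the battery is full at an "exit" vertex is from [2].
* Section 8 is the reduction of [3].

## 2. States, runs and propagators

Until Section 8 no energy is bought.

We allow the car to discard charge. This changes none of the values above, because a car that keeps its charge can follow the same walk and buy no more at each stop. We give every vertex a loop of gain $0$, unless it already has a better one. We delete arcs of gain below $-B$, lower gains above $B$ to $B$, and put $g=-\infty$ on non-arcs.

A *state* is a pair $(v,b)\in V\times[0,B]$, also written $v^b$. The $2n$ states $v^0,v^B$ are the *anchors*. There is a *move* from $(u,b)$ to $(v,b')$ if $b'-b\le g(u,v)$. The move is *greedy* if $b'=\min\{B,b+g(u,v)\}$. A *run* is a sequence of consecutive moves, possibly empty.

Write $\sigma\leadsto\tau$ if there is a run from $\sigma$ to $\tau$, and $\sigma\leadsto_h\tau$ if there is one with at most $h$ moves. A set in place of a state means "some state of the set". We use two elementary facts.

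* **Monotonicity.** In a nonempty run we may raise the first charge and lower the last charge, within $[0,B]$.
* **Reversal.** Reading a run backwards and replacing each charge $b$ by $B-b$ gives a run in the reversed graph, in which arcs keep their gains.

A *region* is a set of states whose charges at each vertex form an interval. The interval may be empty, and each end may be open or closed. A *down-set* is a set of states closed under lowering the charge, and an *up-set* is one closed under raising it. Both are regions, as are their complements and all intersections of regions. We write $\downarrow$ for downward closure.

An *$h$-propagator* is a procedure that maps any down-set $P$ to a down-set $P'$ with
$$\{\tau:P\leadsto_h\tau\}\ \subseteq\ P'\ \subseteq\ \{\tau:P\leadsto\tau\}.$$
The *batch time* of a procedure is the time needed to apply it to $2n$ down-sets.

Our basic operation takes a region $R$ and a matrix $K$ indexed by $W\times W$, where $W\subseteq V$. The operation $\mathrm{Step}(K,R)$ adds to $P$ the downward closure of
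$$\{(w,b')\in R:\ w\in W,\text{ and } b'-b\le K(u,w)\text{ for some }(u,b)\in P\cap R\text{ with }u\in W\}.$$

**Lemma 3.** $\mathrm{Step}(K,R)$ has batch time $O(|W|\,T(n)/n)$. It accesses $P$ and $R$ only at vertices of $W$.

*Proof.* Let $x(u)$ be the supremum of the charges of $P\cap R$ at $u$, or $-\infty$ if there are none. Let $z(w)=\max_u(x(u)+K(u,w))$. The numbers $b'$ satisfying the inequality form the half-line with upper end $z(w)$. This end is included exactly when the same maximum is achieved at some $u$ whose supremum is attained. So two max-plus vector-matrix products determine all the half-lines, which we then intersect with $R$.

Put $k=|W|$. For $2n$ down-sets we need $O(n/k)$ products of size $k\times k$. They cost $O(nT(k)/k)=O(kT(n)/n)$. ∎

Taking $K=g$ and $R=V\times[0,B]$ gives a $1$-propagator.

We will simulate two kinds of runs.

* A run is *$h$-short* if it has at most $h$ moves.
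* An *$h$-climb* is a finite contiguous part of an infinite greedy run $(v_i,b_i)_{i\ge0}$ that has a *period* $\ell$ with $1\le\ell\le h$. This means that $v_{i+\ell}=v_i$ and $b_{i+\ell}\ge b_i$ for all $i$.

Both classes are closed under taking contiguous parts. A climb can be arbitrarily long.

**Lemma 4.** Let $\sigma_i,\sigma_j$, with $i\le j$, be states of a run. If the run is $h$-short, then $\sigma_i\leadsto_h\sigma_j$. If it is an $h$-climb, then $\sigma_j\leadsto_h\sigma_i$.

*Proof.* The first claim is immediate. For the second, follow the infinite run from $j$ to the index $j'\in(j,j+\ell]$ congruent to $i$ modulo $\ell$. Then $v_{j'}=v_i$ and $b_{j'}\ge b_i$. Lower the last charge to $b_i$. ∎

All our procedures only enlarge the down-set $P$. A procedure is *sound* if it adds only states reachable from $P$. It *carries* a run if, whenever the first state of the run is in $P$ before the call, the last state is in $P$ afterwards.

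**Proposition 5 (doubling).** Let $h$ be a power of two with $2\le h\le2n$. Suppose we have $(h/2)$-propagators for $G$ and its reverse, with batch time $O(T(n)\log n)$. Then in $O(T(n)\log^7n)$ time we can construct sound procedures $\mathrm{Short}_h$ and $\mathrm{Climb}_h$, each with batch time $O(T(n)\log n)$, such that

* $\mathrm{Short}_h$ carries every $h$-short run, and is therefore an $h$-propagator;
* $\mathrm{Climb}_h$ carries every $h$-climb.

The new procedures do not call the given ones, so the constant in their batch time does not depend on $h$.

Sections 3–6 prove this proposition. Throughout them we use
$$H=4h,\qquad d=\lfloor\log_{8/7}(2n)\rfloor+1,\qquad \varepsilon=1/d\le\tfrac12,\qquad q=3d\lceil\log_2(4n)\rceil .$$

## 3. Decomposing the state space

### Balls

For each anchor $s$ let $\mathrm{Out}_0(s)={\downarrow}\{s\}$. Obtain $\mathrm{Out}_{r+1}(s)$ from $\mathrm{Out}_r(s)$ by applying the given propagator eight times. These are nested down-sets with two properties:

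* $s$ reaches every state of $\mathrm{Out}_r(s)$;
* if $\mathrm{Out}_r(s)\leadsto_H\tau$, then $\tau\in\mathrm{Out}_{r+1}(s)$.

By reversal we also obtain nested up-sets $\mathrm{In}_r(s)$ containing $s$, with the symmetric properties:

* every state of $\mathrm{In}_r(s)$ reaches $s$;
* if $\tau\leadsto_H\mathrm{In}_r(s)$, then $\tau\in\mathrm{In}_{r+1}(s)$.

Computing these sets for all anchors and all $r\le q+2$ takes $O(T(n)\log^3n)$ time.

### The tree

An anchor $a$ is *near* a region $R$ if both $R\leadsto_Ha$ and $a\leadsto_HR$. We build a binary tree in which every node $\mu$ has a region $R_\mu$ and a set $X_\mu$ of anchors. Both are subsets of the corresponding sets of the parent. We maintain the invariant
$$\text{every anchor near }R_\mu\text{ belongs to }X_\mu.\tag{N}$$

The root has all states and all anchors. A node with $X_\mu=\emptyset$ is a leaf.

Consider a node with region $R$, anchor set $X$ and $k=|X|\ge1$. An anchor near a subset of $R$ is near $R$, and so lies in $X$. To verify (N) for a child, it therefore suffices to check the anchors removed from $X$.

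Call $s\in X$ *out-light* if $|\mathrm{Out}_q(s)\cap X|\le k/2$, and *in-light* if $|\mathrm{In}_q(s)\cap X|\le k/2$. At least one of the following three cases holds, and we use the first that does.

**Hub: some $s\in X$ is neither out-light nor in-light.** Put
$$I=\mathrm{In}_{q+1}(s),\quad I^+=\mathrm{In}_{q+2}(s),\quad O=\mathrm{Out}_{q+1}(s),\quad O^+=\mathrm{Out}_{q+2}(s).$$
The children are
$$\bigl(R\setminus I,\ X\setminus\mathrm{In}_q(s)\bigr)\quad\text{and}\quad\bigl(R\setminus O,\ X\setminus\mathrm{Out}_q(s)\bigr).$$
Each has fewer than $k/2$ anchors. Within $H$ moves, an anchor of $\mathrm{In}_q(s)$ can be reached only from $I$, and an anchor of $\mathrm{Out}_q(s)$ can reach only $O$. So (N) holds for both children.

**Out-cut: at least $k/2$ anchors of $X$ are out-light.** Start with empty sets $Y,S,S^+,Z$. While $|Y|<k/4$, do the following.

1. Choose an out-light $s\in X\setminus Y$. Let $f(r)=|(\mathrm{Out}_r(s)\cap X)\setminus Y|$.
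2. Choose $r\in\{0,3,\dots,q-3\}$ with $f(r+3)\le(1+\varepsilon)f(r)$.
3. Add $\mathrm{Out}_r(s)\cap X$ to $Y$, add $\mathrm{Out}_{r+1}(s)$ to $S$, add $\mathrm{Out}_{r+2}(s)$ to $S^+$, and add $\mathrm{Out}_{r+3}(s)\cap X$ to $Z$.

The radius in step 2 exists because $f(0)\ge1$ and $(1+\varepsilon)^{q/3}\ge4n>k$. The children are the *outer* child $(R\setminus S,\ X\setminus Y)$ and the *inner* child $(R\cap S^+,\ Z)$. By construction,
$$S\leadsto_H\tau\ \text{ implies }\ \tau\in S^+.\tag{1}$$
Likewise, within $H$ moves the anchors of $Y$ reach only states of $S$, and the only anchors of $X$ reached from $S^+$ are those in $Z$. So (N) holds for both children.

An iteration adds $f(r)$ anchors to $Y$ and at most $f(r+3)-f(r)\le\varepsilon f(r)$ anchors to $Z\setminus Y$. Hence $|Z|\le(1+\varepsilon)|Y|$ after every iteration, and the two children together have at most $(1+\varepsilon)k$ anchors. The outer child has at most $3k/4$ anchors. The last iteration adds at most $k/2$ anchors to $Z$, so the inner child has at most $(1+\varepsilon)k/4+k/2\le7k/8$.

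**In-cut: at least $k/2$ anchors of $X$ are in-light.** Do the same with $\mathrm{In}$ in place of $\mathrm{Out}$. Invariant (N) and the size bounds follow symmetrically. In place of (1) we have
$$\tau\leadsto_HS\ \text{ implies }\ \tau\in S^+.\tag{2}$$

### Size of the tree

A node of depth $t$ has at most $2n(7/8)^t$ anchors, so the depth is at most $d$. The anchor sets of any one level have total size at most $2n(1+\varepsilon)^d=O(n)$.

Let $V_\mu$ be the set of vertices that have an anchor in $X_\mu$. Let $W_\mu=V_\nu$ if $\mu$ has parent $\nu$, and let $W_\mu=V$ at the root. Thus $V_\mu\subseteq W_\mu$. Summing over the levels gives
$$\sum_\mu|W_\mu|=O(n\log n),\qquad \sum_\mu|W_\mu|^2=O(n^2).\tag{3}$$

The regions are defined on all of $V$ for the analysis. The algorithm stores $R_\mu$ only on $W_\mu$, and the sets used to split $\mu$ only on $V_\mu$. Given the balls, a node with $k$ anchors is processed in $O(k^2q)$ time. The whole tree takes $O(n^2\log^2n)$ time.

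## 4. Ignoring the battery at eliminated vertices

For a non-root node $\mu$, let $F_\mu$ be the set of vertices in $W_\mu\setminus V_\mu$ at which $R_\mu$ has a state. At the root put $F_\mu=\emptyset$. The set $E_\mu$ of *eliminated* vertices is the union of $F_\kappa$ over all nodes $\kappa$ on the path from the root to $\mu$. Then
$$\text{if }v\notin V_\mu\text{ and }R_\mu\text{ has a state at }v,\text{ then }v\in E_\mu.\tag{4}$$
Indeed, take the first node $\kappa$ on that path with $v\notin V_\kappa$. Since $R_\kappa\supseteq R_\mu$, we have $v\in F_\kappa$.

A walk is *$\mu$-free* if it has at least one arc and all its internal vertices lie in $E_\mu$. A run is $\mu$-free if its walk is. The gain of a walk is the sum of its arc gains.

The next lemma is the key fact. Between states of $R_\mu$, a short $\mu$-free walk behaves like a single arc.

**Lemma 6.** Let $(u,b),(w,b')\in R_\mu$. If some $\mu$-free walk from $u$ to $w$ has at most $H$ arcs and gain at least $b'-b$, then $(u,b)\leadsto(w,b')$.

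*Proof.* For $v\in E_\mu$, let $R(v)=R_\kappa$, where $\kappa$ is the node on the path from the root to $\mu$ with $v\in F_\kappa$. These regions are totally ordered by inclusion, and all of them contain $R_\mu$.

The region $R(v)$ has a state at $v$, so the loop at $v$ gives $v^B\leadsto_1R(v)$ and $R(v)\leadsto_1v^0$. By (N), neither anchor of $v$ is near $R(v)$. Therefore:

(a) $R(v)\not\leadsto_Hv^B$.

(b) $v^0\not\leadsto_HR(v)$.

We also have:

(c) For $x,z\in E_\mu$, there is no nonempty run with at most $H$ moves from $x^0$ to $z^B$.

To prove (c), suppose there is such a run. If $R(x)\subseteq R(z)$, raise its first state to a state of $R(x)$. This contradicts (a) for $z$. If $R(z)\subseteq R(x)$, lower its last state to a state of $R(z)$. This contradicts (b) for $x$.

Now let the walk be $u=v_0,\dots,v_L=w$, with arc gains $g_1,\dots,g_L$. Define
$$c_0=b,\qquad c_i=\max\{0,\,c_{i-1}+g_i\}\quad(1\le i<L).$$
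Call an index $1\le i<L$ a *reset* if $c_{i-1}+g_i<0$.

Suppose that $c_j\ge B$ for some $1\le j<L$, and take the first such $j$. It is not a reset. Let $i$ be the last reset before $j$, or $0$ if there is none. Then
$$(v_i,c_i),\dots,(v_{j-1},c_{j-1}),(v_j,B)$$
is a run. This contradicts (a) if $i=0$, and (c) otherwise. Hence all $c_i$ lie in $[0,B]$.

Finally, let $i$ be the last reset overall, or $0$ if there is none. We have $c_{L-1}+g_L\ge b+\sum_tg_t\ge b'$. So
$$(v_i,c_i),\dots,(v_{L-1},c_{L-1}),(w,b')$$
is a run. If $i>0$, it contradicts (b). Thus $i=0$, and this is the required run. ∎

## 5. Computing the shortcuts

Lemma 6 applies only to walks with at most $H$ arcs. We must therefore keep track of the number of arcs through all levels of elimination. It is enough to do so approximately.

**Lemma 7.** In total time $O(T(n)\log^7n)$ we can compute, for every node $\mu$, a matrix $K_\mu$ on $W_\mu\times W_\mu$ with entries in $[-B,B]\cup\{-\infty\}$ such that, for all $u,w\in W_\mu$:

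**(K1)** If $K_\mu(u,w)$ is finite, then some $\mu$-free walk from $u$ to $w$ with at most $H$ arcs has gain at least $K_\mu(u,w)$.

**(K2)** If there is a $\mu$-free $h$-short run from $(u,b)$ to $(w,b')$, then $K_\mu(u,w)\ge b'-b$.

*Proof.* Let $N=d\log_2h$. Let $\Lambda$ be the set of numbers $a2^j\le H$ with integers $1\le a\le2N$ and $j\ge0$. Then $|\Lambda|=O(\log^3n)$.

For an integer $1\le x\le H$, let $\langle x\rangle$ be the least element of $\Lambda$ that is at least $x$. We have $\langle x\rangle\le(1+1/N)x$. This is clear for $x\le2N$. Otherwise choose $j$ with $N2^j<x\le2N2^j$ and round $x$ up to a multiple of $2^j$. The result is at most $H$ because $H$ is a power of two.

*Construction.* Each node gets a family of matrices $(K^\lambda)_{\lambda\in\Lambda}$. At the root, every $K^\lambda$ equals $g$. At any other node $\mu$, start with the parent's final family restricted to $W_\mu$, and perform $\log_2h$ rounds.

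In a round, for every pair $\lambda_1,\lambda_2\in\Lambda$ with $\lambda_1+\lambda_2\le H$, compute
$$\max_{v\in F_\mu}\bigl(K^{\lambda_1}(u,v)+K^{\lambda_2}(v,w)\bigr)\qquad(u,w\in W_\mu)$$
from the matrices of the previous round. Merge the result into $K^{\langle\lambda_1+\lambda_2\rangle}$ by entrywise maximum. At the end of the round, replace entries above $B$ by $B$ and entries below $-B$ by $-\infty$.

Let $K_\mu$ be the entrywise maximum of the final family of $\mu$.

*Proof of (K1).* By induction, each finite entry $K^\lambda(u,w)$ is at most the gain of a $\mu$-free walk from $u$ to $w$ with at most $\lambda$ arcs.

*Proof of (K2).* Consider a run with $L\le h$ moves from $(u,b)$ to $(w,b')$. Say it is *recorded with loss $t$* if $K^\lambda(u,w)\ge b'-b$ for some $\lambda\le(1+1/N)^tL$. The replacements at the end of a round preserve this property, because $|b'-b|\le B$.

We claim that at a node $\mu$ of depth $j$, every $\mu$-free $h$-short run with ends in $W_\mu$ is finally recorded with loss $j\log_2h$. At the root such runs are single moves, so the claim holds.

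Let $\mu$ have parent $\nu$, and let $t=(j-1)\log_2h$. Cut the run at its internal visits to $F_\mu$. This gives at most $h$ pieces. Each is $\nu$-free with ends in $W_\mu\subseteq W_\nu$, and so is initially recorded with loss $t$.

After round $i$, every such run with at most $2^i$ pieces is recorded with loss $t+i$. Indeed, a run with more than one piece splits at a vertex of $F_\mu$ into two runs with at most $2^{i-1}$ pieces each. By induction, these are recorded at indices satisfying
$$\lambda_1+\lambda_2\le(1+1/N)^{t+i-1}L\le(1+1/N)^Nh<H.$$
Round $i$ combines them, and rounding the index costs one more factor $1+1/N$. This proves the claim, and hence (K2).

*Time.* Node $\mu$ uses $O(|\Lambda|^2\log h)=O(\log^7n)$ products of dimension $|W_\mu|$. By (3),
$$\sum_\mu T(|W_\mu|)\le\frac{T(n)}{n^2}\sum_\mu|W_\mu|^2=O(T(n)).\qquad∎$$

## 6. The two traversals

The following procedures act on a common down-set $P$.

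**Relax$(\mu)$.**

1. For each $u\in W_\mu$ such that $K_\mu(u,u)>0$ and $P\cap R_\mu$ has a state at $u$, add to $P$ the downward closure of all states of $R_\mu$ at $u$.
2. Perform $\mathrm{Step}(K_\mu,R_\mu)$.

**Link$(\mu)$.**

* At an out-cut or an in-cut, perform Relax$(\mu)$.
* At a hub, test whether $P\cap I^+$ has a state at a vertex of $V_\mu$. If so, add to $P$ all states of $O^+$ at vertices of $V_\mu$.

**Visit$(\mu)$.** At a leaf, perform Relax$(\mu)$. At any other node, perform
$$\mathrm{Relax}(\mu);\quad\mathrm{Visit}(\mu_1);\quad\mathrm{Link}(\mu);\quad\mathrm{Visit}(\mu_2);\quad\mathrm{Relax}(\mu).$$

Both $\mathrm{Short}_h$ and $\mathrm{Climb}_h$ consist of visiting the root. They differ only in the order $\mu_1,\mu_2$ of the children:

| Node type | Order in $\mathrm{Short}_h$ | Order in $\mathrm{Climb}_h$ |
|---|---|---|
| hub | $R\setminus I$, then $R\setminus O$ | $R\setminus I$, then $R\setminus O$ |
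| out-cut | outer, then inner | inner, then outer |
| in-cut | inner, then outer | outer, then inner |

**Time.** Each node is visited once, in an order that does not depend on $P$. Step 1 of Relax and the hub operation take $O(|W_\mu|)$ time per down-set. By Lemma 3 and (3), the batch time is $O(T(n)\log n)$.

**Soundness.** Step 2 of Relax is sound by (K1) and Lemma 6.

For step 1, recall that the charges of $R_\mu$ at $u$ form an interval. We can pass from any of them to any larger one by finitely many increments of size at most $K_\mu(u,u)$, staying inside the interval. Each increment is realized by a run, again by (K1) and Lemma 6.

At a hub with anchor $s$, every state of $I^+$ reaches $s$, and $s$ reaches every state of $O^+$. So Link is sound too.

**Completeness.** Fix one of the two procedures. In the case of $\mathrm{Short}_h$, call a run *admissible* if it is $h$-short. In the case of $\mathrm{Climb}_h$, call it admissible if it is an $h$-climb.

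**Lemma 8.** Let $Q$ be an admissible run whose states all lie in $R_\mu$ and whose end vertices lie in $W_\mu$.

(i) If no internal vertex of $Q$ is in $V_\mu$, then Relax$(\mu)$ carries $Q$.

(ii) In all cases, Visit$(\mu)$ carries $Q$.

*Proof.* (i) Let the states of $Q$ be $\sigma_i=(v_i,b_i)$ for $0\le i\le L$. We may assume $L\ge1$. By (4), $Q$ is $\mu$-free. If $L\le h$, then step 2 carries $Q$ by (K2).

Otherwise $Q$ is a climb with period $\ell\le h<L$. Let $j$ be the largest multiple of $\ell$ with $j\le L$, so that $v_j=v_0$.

* If $b_\ell=b_0$, the greedy run repeats exactly, and $\sigma_j=\sigma_0$.
* If $b_\ell>b_0$, then (K2) applied to the first $\ell$ moves gives $K_\mu(v_0,v_0)>0$. So step 1 adds $\sigma_j$.

In both cases $\sigma_j\in P$ after step 1. Fewer than $h$ moves remain, and step 2 carries them.

(ii) We use induction from the leaves. By (i) we may assume that $Q$ visits $V_\mu$, so $\mu$ is not a leaf. Cut $Q$ at all its visits to $V_\mu$. This gives a prefix, *blocks* $Q_1,\dots,Q_t$ between consecutive visits, and a suffix. By (i), the first and last calls to Relax carry the prefix and the suffix. It remains to show that the three middle calls carry $Q_1\cdots Q_t$.

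Every block has at most $h$ moves. For a climb this holds because the first vertex of the block recurs after $\ell$ moves. The end vertices of all blocks lie in $V_\mu=W_{\mu_1}=W_{\mu_2}$. So by induction, the visit to a child carries any sequence of consecutive blocks that lies in that child's region.

*Cut nodes.* If no block meets $S$, all blocks lie in the region of the outer child and we are done. Otherwise choose a block $Q_i$ meeting $S$ as in the following table.

| Node and run | Choice of $Q_i$ | Earlier blocks | Later blocks |
|---|---|---|---|
| out-cut, short | first to meet $S$ | avoid $S$ | lie in $S^+$ |
| out-cut, climb | last to meet $S$ | lie in $S^+$ | avoid $S$ |
| in-cut, short | last to meet $S$ | lie in $S^+$ | avoid $S$ |
| in-cut, climb | first to meet $S$ | avoid $S$ | lie in $S^+$ |

The entries "avoid $S$" hold by the choice of $Q_i$. The entries "lie in $S^+$" follow from Lemma 4, applied with a state of $Q_i$ in $S$, together with (1) or (2).

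In each row, the earlier blocks lie in $R_{\mu_1}$ and the later blocks lie in $R_{\mu_2}$. The two recursive calls carry them, and Link carries $Q_i$ by (i).

*Hub nodes.* Let $Q_i$ be the first block meeting $I$, with $i=t+1$ if there is none. Let $Q_j$ be the last block meeting $O$, with $j=0$ if there is none. The blocks before $Q_i$ avoid $I$, so Visit$(\mu_1)$ carries them.

If $i>j$, all remaining blocks avoid $O$, and Visit$(\mu_2)$ carries them.

Suppose $i\le j$. Since blocks have at most $h$ moves, the first state of $Q_i$ lies in $I^+$ and the last state of $Q_j$ lies in $O^+$. Both are at vertices of $V_\mu$. Hence Link carries $Q_i\cdots Q_j$. The blocks after $Q_j$ avoid $O$, and Visit$(\mu_2)$ carries them. ∎

At the root, Lemma 8(ii) applies to every admissible run. This completes the proof of Proposition 5.

## 7. Runs of unbounded length

Start with the $1$-propagators for $G$ and its reverse. Apply Proposition 5 to both graphs for $h=2,4,\dots$, stopping at the first $h\ge n$. This takes $O(T(n)\log^8n)$ time. For this last $h$, compute in one batch
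$$P_a=\mathrm{Climb}_h\bigl(\mathrm{Short}_h({\downarrow}\{a\})\bigr)\qquad\text{for every anchor }a.$$
Form a digraph on the anchors, with an arc from $a$ to $a'$ whenever $a'\in P_a$. Let $C(a)$ be the set of anchors reachable from $a$ in this digraph, including $a$ itself.

**Lemma 9.** For every anchor $a$,
$$\{\tau:C(a)\leadsto_n\tau\}\ =\bigcup_{a'\in C(a)}P_{a'}\ =\ \{\tau:a\leadsto\tau\}.$$

*Proof.* Call the first set $U$. By Proposition 5, each of the three sets is contained in the next. Since $a\in U$, it suffices to show that $U$ is closed under moves.

So consider a run $\sigma_0,\dots,\sigma_n,\tau$ with $n+1$ moves and $\sigma_0=a'\in C(a)$. We show that $\tau\in U$. By monotonicity we may assume that the first $n$ moves are greedy. Write $\sigma_t=(v_t,b_t)$. All these states lie in $\mathrm{Short}_h({\downarrow}\{a'\})$.

If $b_t=B$ for some $1\le t\le n$, then $\sigma_t\in C(a)$, and so $\tau\in U$. Assume otherwise. Then no energy is lost to the capacity in the first $n$ moves.

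Choose $0\le i<j\le n$ with $v_i=v_j$. If $b_j\le b_i$, we can skip the moves between $i$ and $j$, and again $\tau\in U$.

In the remaining case, the closed walk $v_i,\dots,v_j$ has length $\ell=j-i\le h$ and gain $\gamma=b_j-b_i>0$. Follow it greedily forever, starting from $\sigma_i$ at time $i$. By induction and monotonicity, each traversal is feasible, and its charges are at least those of the previous traversal. So every finite prefix of this run is an $h$-climb, and all its states lie in $P_{a'}$.

For $t\ge i$, let $e_t$ be the charge this run would have at time $t$ if there were no capacity. Thus $e_t=b_t$ for $i\le t\le j$, and $e_{t+\ell}=e_t+\gamma$. Choose $y\in(i,j]$ maximizing $b_y$. Then every $z\ge y$ with $z\equiv y\pmod\ell$ satisfies
$$e_z\ge e_t\qquad\text{for all }i\le t\le z.$$

The sequence $e_t$ is unbounded, so the battery is full at some time. Take such a $z$ after that time, and let $t\le z$ be the last time at which the battery is full. No energy is lost in the moves from time $t$ to time $z$. The charge at time $z$ is therefore $B+e_z-e_t\ge B$, so the run visits $v_y^B$.

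Hence $v_y^B\in C(a)$. Since $1\le y\le n$, monotonicity applied to the original run from time $y$ gives $v_y^B\leadsto_n\tau$. Thus $\tau\in U$. ∎

The sets $C(a)$ form a transitive closure, which takes $O(\log n)$ products. By Lemma 9, for $b\in\{0,B\}$,
$$\alpha_b(s,t)=\max_{a'\in C(s^b)}\ \sup\{c:(t,c)\in P_{a'}\}.$$
A finite value here is attained by a run, because by the first set in Lemma 9 it is the best of finitely many greedy runs. The formula is one max-plus product of dimension at most $2n$.

By reversal, $\beta_b(s,t)=B-\alpha^{\mathrm{rev}}_{B-b}(t,s)$, where $\alpha^{\mathrm{rev}}$ refers to the reversed graph. This proves Theorem 1 for $\alpha$ and $\beta$.

**Proof of Theorem 2.** With integer data, all interval endpoints and all finite entries of the matrices multiplied so far are integers in $[-B,B]$. A min-plus product of such $k\times k$ matrices takes $\tilde O(Bk^{\omega+\eta})$ time [10]. Use this bound as $T(k)$. ∎

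## 8. Buying energy

We finish with the reduction of [3], including a short proof for completeness.

Define a length between any two anchors $u^a,v^b$. If $\alpha_a(u,v)\ge b$, put $\mathrm{len}(u^a,v^b)=0$. Otherwise put
$$\mathrm{len}(u^a,v^b)=\min_x\bigl(-p(x)\,\alpha_a(u,x)+p(x)\,\beta_b(x,v)\bigr),$$
where $x$ ranges over the vertices for which $p(x)$, $\alpha_a(u,x)$ and $\beta_b(x,v)$ are all finite.

In the second case $\beta_b(x,v)>\alpha_a(u,x)$ for every such $x$, and the difference is the least purchase at $x$ that makes the trip possible. So $\mathrm{len}$ is the minimum cost of travelling between the two anchors with at most one purchase. All lengths come from one min-plus product.

**Lemma 10 ([3]).** For $\Delta\ge1$, $\rho_\Delta(s,t)$ is the minimum length of a walk from $s^0$ to $t^0$ with at most $\Delta$ arcs in the complete digraph on the anchors.

*Proof.* Such a walk gives a trip of the same cost with at most $\Delta$ purchases.

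Conversely, take a trip with at most $\Delta$ purchases, and let it end at $t^0$ by discarding charge. Fix its sequence of arcs and the positions of its purchases. The feasible charge sequences form a compact polytope on which the cost is linear. Replace the charges by an optimal extreme point. If some purchase now has amount zero, delete that purchase and repeat.

At the end, between any two consecutive purchases the trip passes through an anchor. Otherwise all charges between them could be shifted by a common small amount in either direction, contradicting extremality.

Cut the trip at one anchor between each two consecutive purchases. This gives at most $\Delta$ pieces. Each joins two anchors and has at most one purchase, so it costs at least the corresponding length. ∎

The lengths are nonnegative and vanish on the diagonal. Hence $\rho_\Delta=\rho$ for $\Delta\ge2n$, and $\rho_\Delta$ can be read from the $\min\{\Delta,2n\}$-th min-plus power of the length matrix. This power takes $O(\log n)$ products. For $\Delta=0$, the answer is $0$ if $\alpha_0(s,t)\ge0$ and $\infty$ otherwise. This completes the proof of Theorem 1. ∎
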